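\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\title{Gaussian Comparison of Spectra and the Perlman--Olkin Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An invariant test in the multivariate analysis of variance is a function of the sample roots, and its power is a function of the population roots. We prove that every nontrivial test which is nondecreasing in the sample roots has power strictly increasing in each population root. This settles a problem left open by Perlman and Olkin in 1980, and it covers Pillai's trace test at every significance level. The same holds for tests of independence. We also prove that the ratios of consecutive eigenvalues of a Wishart matrix are stochastically increasing in the corresponding ratios of its covariance matrix. This gives monotone power for John's test of sphericity, and the exact finite-sample size of the classical test for equal eigenvalues in principal component analysis.

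Our starting point is the singular value comparison of \'Sniady, which Banks, Kulkarni, Mukherjee and Srivastava extended to real matrices in their work on Davies' conjecture. We show that it is governed by the conditional law of the singular vectors given the singular values. In this form it has a short algebraic proof, and it has a counterpart for covariance matrices.
\end{abstract}

\section{Introduction}

In the canonical form of the multivariate analysis of variance (MANOVA), one observes independent matrices
\begin{equation}\label{eqn:model}
X=M+\Sigma^{1/2}G\in\R^{p\times q},\qquad W\sim\W_p(n,\Sigma),\qquad n\ge p,
\end{equation}
and tests the hypothesis $M=0$. Here $G$ has i.i.d.\ $N(0,1)$ entries, $\W_p(n,\Sigma)$ is the Wishart law with $n$ degrees of freedom, and $M$ and $\Sigma\succ0$ are unknown. Put $r=\min(p,q)$. A test that does not depend on the choice of coordinates is a function of the \emph{sample roots} $\ell_1\ge\dots\ge\ell_r$, the $r$ largest eigenvalues of $W^{-1}XX^T$. Their law depends only on the \emph{population roots} $\omega_1,\dots,\omega_r$, the $r$ largest eigenvalues of $\Sigma^{-1}MM^T$. If the test rejects with probability $\phi(\ell)\in[0,1]$, its \emph{power} is
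$$
\pi_\phi(\omega)=\E\,\phi(\ell),
$$
which we view as a symmetric function on $[0,\infty)^r$. The test is \emph{monotone} if $\phi$ is nondecreasing in each sample root, and \emph{nontrivial} if $\phi(\ell)$ is not almost surely constant when $M=0$. The standard tests are all monotone. This paper concerns a question left open by Perlman and Olkin \cite{PO}:
\begin{quote}
{\em Does the power of every monotone test increase with each population root?}
\end{quote}
We answer it affirmatively, with a lower bound on the rate of increase.

\begin{theorem}\label{thm:main}
Let $p,q\ge1$ and $n\ge p$, and let $\phi$ be a nontrivial monotone test. Then for every $j\le r$ and every $\omega\in[0,\infty)^r$,
$$
\frac{\partial\pi_\phi}{\partial\omega_j}(\omega)\ \ge\ e^{-(\omega_1+\dots+\omega_r)/2}\,\frac{\partial\pi_\phi}{\partial\omega_j}(0)\ >\ 0 .
$$
Moreover, all Taylor coefficients of the entire function $e^{(\omega_1+\dots+\omega_r)/2}\,\partial\pi_\phi/\partial\omega_j$ are nonnegative.
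\end{theorem}

Thus a stronger effect, in any direction, is always easier to detect. To our knowledge, the best earlier result for general monotone tests is the theorem of Perlman and Olkin that they are unbiased:
\begin{equation}\label{eqn:unbiased}
\pi_\phi(\omega)\ge\pi_\phi(0).
\end{equation}
This compares an alternative with the null hypothesis, whereas Theorem \ref{thm:main} compares any two ordered alternatives. Proposition \ref{prop:sharp} shows that the constant $1/2$ in the exponent is optimal.

\subsection{The Perlman--Olkin Problem}

The problem is usually phrased in the following integrated form.

\begin{corollary}\label{cor:PO}
If $\omega_j\le\omega_j'$ for all $j$, then $\pi_\phi(\omega)\le\pi_\phi(\omega')$ for every monotone test $\phi$. The inequality is strict if $\phi$ is nontrivial and $\omega\ne\omega'$.
\end{corollary}
\begin{proof}
A trivial test has constant power, since the laws in \eqref{eqn:model} are mutually absolutely continuous. For a nontrivial test, integrate Theorem \ref{thm:main} along the segment from $\omega$ to $\omega'$.
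\end{proof}

By Strassen's theorem \cite{Strassen}, the two experiments can then be coupled so that $\ell_i\le\ell_i'$ for all $i$.

The case of most practical interest is the Bartlett--Nanda--Pillai trace test \cite{Pillai}, which rejects when
$$
\sum_{i=1}^r\frac{\ell_i}{1+\ell_i}=\tr\, XX^T(XX^T+W)^{-1}
$$
exceeds a critical value. It is widely recommended for its robustness \cite{Olson}. Power calculations for it are made at a smallest effect of interest, on the understanding that larger effects give more power. For the tests of Wilks, Lawley--Hotelling and Roy, this was justified in 1964 by Das Gupta, Anderson and Mudholkar \cite{DAM}. Their argument needs the acceptance region to be convex in each column of $X$. For the trace test such a section can be the region between the two branches of a hyperbola, and Perlman \cite{Perlman} proved monotonicity under a restriction on the critical value. Corollary \ref{cor:PO} removes the restriction.

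The companion problem for tests of independence has the same answer.

\begin{corollary}\label{cor:indep}
Consider $n\ge p+q$ independent samples of a nondegenerate centered Gaussian vector in $\R^p\times\R^q$. Every nontrivial test that is nondecreasing in the sample canonical correlations has power strictly increasing in each population canonical correlation.
\end{corollary}

\subsection{Eigenvalue Ratios}

Now let $S\sim\W_p(n,\Sigma)$, with no restriction on $n$. Write $\tau_1\ge\dots\ge\tau_p>0$ for the eigenvalues of $\Sigma$, and $\lambda_1\ge\dots\ge\lambda_s>0$ for the nonzero eigenvalues of $S$, where $s=\min(n,p)$. Hypotheses about the equality of the $\tau_j$ are tested with scale invariant statistics, so the relevant order is on ratios.

\begin{theorem}\label{thm:ratio}
Let $\psi$ be bounded and nondecreasing in each argument. Then
$$
\E\,\psi\left(\frac{\lambda_1}{\lambda_2},\dots,\frac{\lambda_{s-1}}{\lambda_s}\right)
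$$
is nondecreasing in each of $\tau_1/\tau_2,\dots,\tau_{p-1}/\tau_p$, the other ratios being held fixed.
\end{theorem}

Raising $\lambda_m/\lambda_{m+1}$ alone amounts to multiplying $\lambda_1,\dots,\lambda_m$ by a common factor. Differentiating in that factor shows that each of the statistics
$$
\frac{\sum_i\lambda_i}{(\prod_i\lambda_i)^{1/s}},\qquad
\frac{\sum_i\lambda_i^2}{(\sum_i\lambda_i)^2},\qquad
\frac{\lambda_1}{\sum_i\lambda_i},\qquad
\frac{\lambda_1}{\lambda_s}
$$
is nondecreasing in every ratio. The corresponding tests of sphericity are therefore unbiased and have monotone power. For $n\ge p$ the first is the likelihood ratio test, for which this is due to Carter and Srivastava \cite{CS}. The second is John's locally best invariant test \cite{John}, for which we know of no earlier result of this kind in general dimension.

Theorem \ref{thm:ratio} also controls nuisance parameters. In principal component analysis one tests whether a block of consecutive eigenvalues of $\Sigma$ are equal, by applying a sphericity statistic to the same block of sample eigenvalues \cite{Lawley,And63}. The null distribution depends on the eigenvalues outside the block, and the test is normally calibrated asymptotically. We determine its size for every $n$.

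\begin{corollary}\label{cor:block}
Let $1\le h<k\le s$, and let $\psi$ be bounded and nondecreasing in each argument. Let $\mu_h\ge\dots\ge\mu_k$ be the eigenvalues of a $\W_{k-h+1}(n-h+1,I)$ matrix. Then
$$
\sup_{\Sigma:\ \tau_h=\dots=\tau_k}\E\,\psi\left(\frac{\lambda_h}{\lambda_{h+1}},\dots,\frac{\lambda_{k-1}}{\lambda_k}\right)
=\E\,\psi\left(\frac{\mu_h}{\mu_{h+1}},\dots,\frac{\mu_{k-1}}{\mu_k}\right).
$$
\end{corollary}

\subsection{Gaussian Comparison}

Theorems \ref{thm:main} and \ref{thm:ratio} are deduced from two statements about random matrices. The first requires some terminology.

\begin{definition}
A bounded function $f$ on $\R^{r\times r}$ is \emph{spectrally increasing} if $f(A)\le f(B)$ whenever the singular values satisfy $\sigma_i(A)\le\sigma_i(B)$ for all $i$.
\end{definition}

\begin{definition}
For $k\in\N^r$, the $r\times r$ matrix $G^{(k)}$ has independent entries. Those off the diagonal are $N(0,1)$, and the $j$th diagonal entry has density proportional to $x^{2k_j}e^{-x^2/2}$ on $\R$.
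\end{definition}

So $G^{(0)}$ is a standard Gaussian matrix, and in general the square of the $j$th diagonal entry is $\chi^2$ with $2k_j+1$ degrees of freedom.

\begin{theorem}\label{thm:discrete}
If $f$ is spectrally increasing, then $\E f(G^{(k)})$ is nondecreasing in each coordinate of $k$. Moreover, $\E f(G^{(e_j)})>\E f(G^{(0)})$ unless $f$ is constant on the invertible matrices.
\end{theorem}

The second statement says that sample eigenvectors are aligned with population eigenvectors in the expected order.

\begin{theorem}\label{thm:frames}
Let $a_1\ge\dots\ge a_p$ and $\lambda_1\ge\dots\ge\lambda_p$ be real. Let $U\in O(p)$ have density proportional to
$$
\exp\Big(\sum_{j,i}a_j\lambda_iU_{ji}^2\Big)
$$
with respect to Haar measure, and put $P_{ji}=P_{ji}(a,\lambda)=\E\,U_{ji}^2$. Then for every $m$, the sum $\sum_{i\le m}P_{ji}$ is nonincreasing in $j$, and the sum $\sum_{j\le m}P_{ji}$ is nonincreasing in $i$.
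\end{theorem}

\subsection{Related Work}

{\em Multivariate Analysis.} The results of \cite{DAM,Perlman}, and those of Anderson and Das Gupta \cite{AD} on tests of independence, rest on Anderson's inequality for symmetric convex sets. Eaton and Perlman \cite{EP} obtained a Schur convexity property of the power under a stronger convexity hypothesis. The books \cite{AndBook,Muirhead} give accounts of this theory.

Perlman and Olkin \cite{PO} dispensed with convexity by deriving \eqref{eqn:unbiased} from the FKG inequality. The same route would give Corollary \ref{cor:PO} if the noncentral density of the roots had a suitable total positivity property. Groeneboom and Truax \cite{GT} showed that this property already fails in dimension two. They also verified it in that dimension when $\Sigma$ is known and $\omega_1=\omega_2$. Richards \cite{Richards} extended the negative result to other hypergeometric functions of matrix argument.

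For tests of the rank of $M$, Schott \cite{Schott} found optimal bounds on the null distributions, which are analogous to Corollary \ref{cor:block}. Bounds on individual eigenvalues do not suffice in our setting, since they do not bound ratios.

{\em Random Matrix Theory.} \'Sniady \cite{Sniady} proved that adding complex Gaussian noise to two matrices preserves the order of their singular values, under a suitable coupling. Banks, Kulkarni, Mukherjee and Srivastava \cite{BKMS} used this to reduce a small ball estimate for an arbitrary perturbed matrix to the centered case, and so to regularize its pseudospectrum. They also proved the real version, Theorem \ref{thm:sniady} below, and deduced a conjecture of Sankar, Spielman and Teng.

Their real theorem is the closest precedent for this paper. Together with the elementary Lemma \ref{lem:reduce}, it already implies the non-strict part of Corollary \ref{cor:PO}, a connection that appears to have gone unnoticed. Our results go beyond it in three ways:
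\begin{enumerate}
\item Theorem \ref{thm:discrete} compares the individual components of a mixture representation. This gives strictness and the other assertions of Theorem \ref{thm:main}.
\item Theorem \ref{thm:ratio} concerns multiplicative noise and the order on ratios, to which the comparison for additive noise does not apply.
\item The proofs use no stochastic differential equations, and they do not rely on Theorem \ref{thm:sniady}.
\end{enumerate}

\subsection{Techniques and Organization}

The idea we take from \cite{Sniady,BKMS} is that invariant Gaussian noise respects orders on spectra, because the eigenvalues interact cooperatively. We apply it at the level of derivatives. The derivative of a sample eigenvalue with respect to a population eigenvalue is an overlap: it is $U_{ji}V_{ji}$ for a singular value under additive noise, and $U_{ji}^2$ on the logarithmic scale for a Wishart matrix. It therefore suffices to prove inequalities for the mean overlaps \emph{given the sample spectrum}.

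For singular values, every term in the expansion of this conditional mean is a square, by Ginibre's duplication argument from statistical mechanics \cite{Ginibre}. For Wishart matrices, we use the fact that the conditional law of the eigenvectors is the same as for a symmetric matrix under additive Gaussian noise. There the overlaps solve a cooperative parabolic system, to which a maximum principle applies. The coupling term of this system is that of the one-particle eigenvector moment flow of Bourgade and Yau \cite{BY}.

Section \ref{sec:tools} collects preliminaries. Section \ref{sec:manova} proves Theorems \ref{thm:main} and \ref{thm:discrete}, and Section \ref{sec:cov} proves Theorems \ref{thm:ratio} and \ref{thm:frames}. Section \ref{sec:opt} shows that the exponent in Theorem \ref{thm:main} is sharp and that invariance of the noise is not enough. Section \ref{sec:conc} lists some questions that remain open.

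\subsubsection*{Notation}
Singular values are listed in decreasing order, $\sigma(A)=(\sigma_1(A),\sigma_2(A),\dots)$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\preceq$ is the positive semidefinite order. We write $e_j$ for coordinate vectors, $E_{cd}$ for matrix units, and $\N=\{0,1,\dots\}$. All functions are assumed to be Borel.

\section{Tools from Random Matrix Theory}\label{sec:tools}

\subsection{Polar Coordinates and Smoothing}

We use the following standard facts; for the first three see \cite{Muirhead,AGZ}.
\begin{enumerate}
\item[(F1)] A square standard Gaussian matrix is distributed as $U\diag(\sigma)V^T$, where $U$, $V$ and $\sigma$ are independent, $U$ and $V$ are Haar orthogonal, and $\sigma$ has a density.
\item[(F2)] A $\W_p(n,I)$ matrix is distributed as $U\diag(\lambda)U^T$, where $U$ is Haar orthogonal and independent of $\lambda$. The nonzero entries of $\lambda$ have a joint density.
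\item[(F3)] In the coordinates $B=U\diag(\lambda)U^T$ with $\lambda_1>\dots>\lambda_p$, Lebesgue measure on symmetric matrices is a multiple of $\prod_{c<d}(\lambda_c-\lambda_d)\,d\lambda\,dU$.
\item[(F4)] A simple eigenvalue with unit eigenvector $u$ has derivative $u^T\dot Bu$ along a smooth path of symmetric matrices. A simple positive singular value with unit singular vectors $u,v$ has derivative $u^T\dot Av$.
\end{enumerate}

\begin{lemma}\label{lem:smooth}
Let $\varphi:\R^m\to\R$ be bounded and nondecreasing in each coordinate. Then $\varphi$ is continuous almost everywhere. It is the almost everywhere limit of a uniformly bounded sequence of smooth functions, each of which is nondecreasing in each coordinate and has bounded gradient.
\end{lemma}
\begin{proof}
Let $\mathbf 1=(1,\dots,1)$. If $\|y-x\|_\infty\le t$, then $\varphi(x-t\mathbf 1)\le\varphi(y)\le\varphi(x+t\mathbf 1)$. So $\varphi$ is continuous at $x$ whenever its restriction to the line $x+\R\mathbf 1$ is. That restriction is monotone and has at most countably many discontinuities, and Fubini's theorem gives the first claim. For the second, convolve with a smooth nonnegative approximate identity.
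\end{proof}

\subsection{\'Sniady's Comparison Theorem}

For reference, here is the real version of \'Sniady's theorem, rescaled to unit variance.

\begin{theorem}[\cite{BKMS}]\label{thm:sniady}
Let $A_1,A_2\in\R^{r\times r}$ each have distinct singular values, and suppose $\sigma_i(A_1)\le\sigma_i(A_2)$ for all $i$. Then two standard real Gaussian matrices $G_1,G_2$ can be coupled so that, almost surely, $\sigma_i(A_1+G_1)\le\sigma_i(A_2+G_2)$ for all $i$.
\end{theorem}

Its proof drives two singular value diffusions by the same Brownian motions, and uses the fact that the drift of each particle increases with the positions of the others. Remark \ref{rem:recover} recovers it from Theorem \ref{thm:discrete}.

\subsection{A Ginibre Inequality}

In the proof of Theorem \ref{thm:discrete}, the following observation takes the place of the coupling.

\begin{lemma}\label{lem:square}
Let $U$ and $V$ be independent Haar orthogonal $r\times r$ matrices. Every polynomial with nonnegative coefficients in the $r^2$ variables $U_{cd}V_{cd}$ has nonnegative expectation.
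\end{lemma}
\begin{proof}
Since $U$ and $V$ are independent and have the same law, each monomial satisfies
\[
\E\prod_{c,d}(U_{cd}V_{cd})^{m_{cd}}=\Big(\E\prod_{c,d}U_{cd}^{m_{cd}}\Big)^2\ge0.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:discrete}}\label{sec:manova}

The first step integrates out everything in \eqref{eqn:model} except one square block. For the rest of this section, $G$ is a standard Gaussian $r\times r$ matrix and $D_\omega=\diag(\sqrt{\omega_1},\dots,\sqrt{\omega_r})$.

\begin{lemma}\label{lem:reduce}
For every monotone test $\phi$ there is a spectrally increasing function $f$ on $\R^{r\times r}$ such that
$$
\pi_\phi(\omega)=\E f(D_\omega+G)\qquad\text{for all }\omega .
$$
If $\phi$ is nontrivial, then $f$ is not constant on the invertible matrices.
\end{lemma}
\begin{proof}
The sample roots are unchanged by $(X,W)\mapsto(AXO,AWA^T)$ for $A$ invertible and $O$ orthogonal. So we may assume that $\Sigma=I$, and that $M$ has upper left block $D_\omega$ and zeros elsewhere.

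For a fixed $p\times q$ matrix $X$, let $g(X)$ be the expectation of $\phi(\ell)$ over $W$. The law of $W$ is orthogonally invariant, so $g(X)$ depends only on $\sigma(X)$. If $X$ is a nonnegative rectangular diagonal matrix and its entries are increased along the diagonal, then $W^{-1/2}XX^TW^{-1/2}$ increases in the order $\preceq$. By the Courant--Fischer theorem no sample root decreases. Hence $g$ is a nondecreasing function of $\sigma(X)$.

Suppose $p\le q$. Then $X=[\,Y\ Z\,]$, where $Y$ is distributed as $D_\omega+G$ and $Z$ is an independent standard Gaussian block, which is empty if $p=q$. For fixed $Y$ put
$$
f(Y)=\E_Z\,g([\,Y\ Z\,]).
$$
Since $Z$ is orthogonally invariant, $f(Y)$ depends only on $\sigma(Y)$. The squared singular values of $[\,Y\ Z\,]$ are the eigenvalues of $YY^T+ZZ^T$. Taking $Y$ diagonal and using Courant--Fischer again, we see that $f$ is spectrally increasing. If $p>q$, then $Z$ lies below $Y$, and the same argument applies with $Y^TY+Z^TZ$.

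Finally, $\ell_r\ge\sigma_r(Y)^2/\|W\|$, so $f(tI)\to\sup\phi$ as $t\to\infty$. If $f$ is constant on the invertible matrices, it follows that $\pi_\phi(0)=\sup\phi$, and so $\phi$ is trivial.
\end{proof}

Next we use a matrix form of the classical representation of a noncentral $\chi^2$ law as a Poisson mixture. Put $c_k=\prod_j(2k_j-1)!!$, with $(-1)!!=1$. For a spectrally increasing $f$, write
\begin{equation}\label{eqn:bk}
b_k=\E f(G^{(k)})=\frac1{c_k}\,\E\Big[f(G)\prod_{j=1}^rG_{jj}^{2k_j}\Big].
\end{equation}

\begin{lemma}\label{lem:poisson}
With $|\omega|=\omega_1+\dots+\omega_r$,
$$
\E f(D_\omega+G)=e^{-|\omega|/2}\sum_{k\in\N^r}b_k\prod_{j=1}^r\frac{(\omega_j/2)^{k_j}}{k_j!}.
$$
\end{lemma}
\begin{proof}
Shifting the Gaussian density gives
$$
\E f(D_\omega+G)=e^{-|\omega|/2}\,\E\Big[f(G)\prod_je^{\sqrt{\omega_j}\,G_{jj}}\Big].
$$
Changing the sign of row $j$ preserves the law of $G$, the value of $f(G)$, and the other diagonal entries. So each exponential may be replaced by $\cosh(\sqrt{\omega_j}\,G_{jj})$. Now expand and use $(2m)!=2^m\,m!\,(2m-1)!!$. Termwise integration is justified because $f$ is bounded.
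\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} given Theorem \ref{thm:discrete}]
Take $f$ from Lemma \ref{lem:reduce}. The $b_k$ are bounded, so the series in Lemma \ref{lem:poisson} is entire. Differentiating it gives
\begin{equation}\label{eqn:slope}
e^{|\omega|/2}\,\frac{\partial\pi_\phi}{\partial\omega_j}(\omega)=\frac12\sum_{k\in\N^r}\big(b_{k+e_j}-b_k\big)\prod_{i=1}^r\frac{(\omega_i/2)^{k_i}}{k_i!}.
\end{equation}
By Theorem \ref{thm:discrete} every coefficient on the right is nonnegative, and the constant term is positive. The constant term equals $\partial\pi_\phi/\partial\omega_j(0)$, which gives the stated inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
Assume $p\le q$, and let $\rho_j$ and $\hat\rho_j$ be the population and sample canonical correlations. These are unchanged by invertible linear maps of either block. So we may assume that the $q\times n$ data matrix $\mathbf Y$ of the second block is standard Gaussian, and that the $p\times n$ data matrix of the first block is
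$$
\mathbf X=\Theta\mathbf Y_1+\mathbf G,\qquad\Theta=\diag\Big(\rho_j\big/\sqrt{1-\rho_j^2}\Big).
$$
Here $\mathbf Y_1$ consists of the first $p$ rows of $\mathbf Y$, and $\mathbf G$ is an independent standard Gaussian matrix.

Condition on $\mathbf Y$, and choose an orthogonal matrix $[\,O_1\ O_2\,]$ such that the $q$ columns of $O_1$ span the row space of $\mathbf Y$. Then $X=\mathbf XO_1$ and $W=\mathbf XO_2O_2^T\mathbf X^T$ form an instance of \eqref{eqn:model} with $\Sigma=I$ and $n-q$ degrees of freedom. Its sample roots are $\hat\rho_i^2/(1-\hat\rho_i^2)$. Its population roots are the eigenvalues of $\Theta K\Theta$, where $K=\mathbf Y_1\mathbf Y_1^T\succ0$, and these are also the eigenvalues of $K^{1/2}\Theta^2K^{1/2}$.

When one $\rho_j$ increases, none of these eigenvalues decreases and their sum increases strictly. Apply Corollary \ref{cor:PO} and average over $\mathbf Y$.
\end{proof}

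It remains to compare the numbers $b_k$.

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
We have $f(A)=\varphi(\sigma(A))$, where $\varphi(x)=f(\diag(x_1^+,\dots,x_r^+))$ is bounded and nondecreasing in each coordinate on $\R^r$. By Lemma \ref{lem:smooth}, (F1) and dominated convergence in \eqref{eqn:bk}, it suffices to prove $b_{k+e_j}\ge b_k$ when $\varphi$ is smooth with bounded gradient.

In that case $f$ is Lipschitz. Since $c_{k+e_j}=(2k_j+1)c_k$, Gaussian integration by parts in the variable $G_{jj}$ gives
\begin{equation}\label{eqn:ibp}
b_{k+e_j}-b_k=\frac1{c_{k+e_j}}\,\E\Big[\frac{\partial f}{\partial G_{jj}}(G)\;G_{jj}\prod_{c=1}^rG_{cc}^{2k_c}\Big].
\end{equation}
Write $G=U\diag(\sigma)V^T$ as in (F1). The singular values are almost surely distinct and positive, so (F4) yields
$$
\frac{\partial f}{\partial G_{jj}}(G)=\sum_{d=1}^r\partial_d\varphi(\sigma)\,U_{jd}V_{jd},
\qquad
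G_{cc}=\sum_{d=1}^r\sigma_d\,U_{cd}V_{cd}.
$$
Given $\sigma$, the expression inside the expectation in \eqref{eqn:ibp} is therefore a polynomial with nonnegative coefficients in the variables $U_{cd}V_{cd}$. By Lemma \ref{lem:square}, $b_{k+e_j}\ge b_k$.

For the strict inequality, return to a general $f$. Invariance under permutations of rows and of columns gives
$$
b_{e_j}-b_0=\E\big[(G_{jj}^2-1)f(G)\big]=\frac1{r^2}\,\E\big[(\|G\|_F^2-r^2)f(G)\big].
$$
Write $G=R\Gamma$ with $R=\|G\|_F$, so that $R$ is independent of $\Gamma$ and $\Gamma$ is almost surely invertible. Then
$$
b_{e_j}-b_0=\frac1{r^2}\,\E\,\Cov\big(R^2,f(R\Gamma)\,\big|\,\Gamma\big).
$$
For invertible $\Gamma$, the function $t\mapsto f(t\Gamma)$ is nondecreasing on $(0,\infty)$. Its limits at $0$ and $\infty$ are the infimum and supremum of $f$ over all invertible matrices. If these differ, the conditional covariance is positive, because $R$ has a positive density on $(0,\infty)$.
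\end{proof}

\begin{remark}\label{rem:recover}
Lemma \ref{lem:poisson} and Theorem \ref{thm:discrete} show that $\E f(A+G)$ is nondecreasing in $\sigma(A)$ for every spectrally increasing $f$. With Strassen's theorem this gives Theorem \ref{thm:sniady}. Also, the proof of Lemma \ref{lem:reduce} used only that $W$ is positive definite, orthogonally invariant and independent of $X$. Taking $W=I$ gives Theorem \ref{thm:main} when the covariance is known, that is, for the eigenvalues of a noncentral Wishart matrix.
\end{remark}

\section{Proof of Theorems \ref{thm:ratio} and \ref{thm:frames}}\label{sec:cov}

We again begin with the statistical consequences.

\begin{proof}[Proof of Theorem \ref{thm:ratio} given Theorem \ref{thm:frames}]
By orthogonal invariance we may take $\Sigma=\diag(\tau)$. The expectation is unchanged when $\Sigma$ is multiplied by a scalar, so it depends only on the ratios $\tau_j/\tau_{j+1}$.

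Write the function inside the expectation as $\varphi(y_1,\dots,y_{s-1})$, where $y_i=\log(\lambda_i/\lambda_{i+1})$, and extend $\varphi$ to $\R^{s-1}$ by taking positive parts of its arguments. The vector $y$ has a density, so by Lemma \ref{lem:smooth} we may assume that $\varphi$ is smooth with bounded nonnegative partial derivatives.

Fix $m<p$ and let $\Pi=E_{11}+\dots+E_{mm}$. For $t\ge0$ put
$$
\Sigma_t=e^{t\Pi}\Sigma,\qquad S_t=\Sigma_t^{1/2}GG^T\Sigma_t^{1/2},
$$
where $G$ is a standard Gaussian $p\times n$ matrix. The diagonal entries of $\Sigma_t$ remain in decreasing order. The ratio $\tau_m/\tau_{m+1}$ is multiplied by $e^t$, and the other ratios are unchanged. We must show that $\E\varphi(y)$ is nondecreasing in $t$.

The nonzero eigenvalues of $S_t$ are those of $G^T\Sigma_tG$, so their logarithms are $1$-Lipschitz in $t$. For each $t$ they are almost surely simple. Write $S_t=U\diag(\lambda)U^T$, padding $\lambda$ with zeros. Since $\dot S_t=(\Pi S_t+S_t\Pi)/2$, (F4) gives
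$$
\frac{d}{dt}\log\lambda_i=\sum_{j\le m}U_{ji}^2,\qquad i\le s.
$$
By dominated convergence,
\begin{equation}\label{eqn:deriv}
\frac d{dt}\,\E\varphi(y)=\E\sum_{i<s}\partial_i\varphi(y)\sum_{j\le m}\big(U_{ji}^2-U_{j,i+1}^2\big).
\end{equation}

With respect to $\W_p(n,I)$, the law of $S_t$ has density proportional to $\exp(\frac12\tr S-\frac12\tr\Sigma_t^{-1}S)$. This holds for every $n$, as one sees from the densities of $\Sigma_t^{1/2}G$ and $G$. By (F2), we may therefore take the conditional law of $U$ given $\lambda$ to be the one in Theorem \ref{thm:frames}, with
$$
a_j=-\frac1{2(\Sigma_t)_{jj}}.
$$
These numbers are nonincreasing in $j$. So the conditional expectation of the inner sum in \eqref{eqn:deriv} is $\sum_{j\le m}(P_{ji}-P_{j,i+1})\ge0$, and the derivative is nonnegative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:block}]
Take any $\Sigma=\diag(\tau)$ with $\tau_h=\dots=\tau_k$, and rescale so that this common value is $1$. For $t\ge1$, multiply $\tau_1,\dots,\tau_{h-1}$ by $t$ and divide $\tau_{k+1},\dots,\tau_p$ by $t$. The constraint is preserved, and by Theorem \ref{thm:ratio} the expectation is nondecreasing in $t$. It suffices to show that its limit as $t\to\infty$ is the right-hand side of the corollary.

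The nonzero sample eigenvalues are those of the $n\times n$ matrix
$$
T_t=t\,X_1^TX_1+X_2^TX_2+t^{-1}X_3^TX_3,
$$
where $X_1,X_2,X_3$ are the three blocks of rows of $\Sigma^{1/2}G$. They are independent, $X_1$ has rank $h-1$ almost surely, and $X_2$ is a standard Gaussian matrix with $k-h+1$ rows.

Apply the block inversion formula to $I+T_t$, using the decomposition of $\R^n$ into $\ker X_1$ and its orthogonal complement. It shows that the top $h-1$ eigenvalues of $T_t$ tend to infinity, and that the others converge to the eigenvalues of the compression of $X_2^TX_2$ to $\ker X_1$. This subspace has dimension $n-h+1$ and is independent of $X_2$. Hence $(\lambda_h,\dots,\lambda_k)$ converges almost surely to a vector distributed as $(\mu_h,\dots,\mu_k)$. The limiting ratios have a density, and $\psi$ is continuous almost everywhere by Lemma \ref{lem:smooth}, so the expectations converge.
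\end{proof}

To prove Theorem \ref{thm:frames}, we return to additive noise. Assume $p\ge2$. Equip the real symmetric $p\times p$ matrices with the inner product $\tr(AB)$, and let $\Delta$ be the associated Laplacian. Call a map $u$ from this space to itself \emph{equivariant} if $u(OAO^T)=Ou(A)O^T$ for all $O\in O(p)$. Taking $O$ to be a diagonal sign matrix shows that such a map sends $\diag(a)$ to a diagonal matrix, whose entries we denote by $u_j(a)$. Let
$$
\cC=\{a\in\R^p:a_1>\dots>a_p\},\qquad
\cL=\sum_c\partial_c^2+\sum_{c<d}\frac{\partial_c-\partial_d}{a_c-a_d}.
$$

\begin{lemma}\label{lem:radial}
If $u$ is smooth and equivariant, then for $a\in\cC$,
$$
(\Delta u)_j=\cL u_j+\sum_{c\ne j}\frac{u_c-u_j}{(a_c-a_j)^2}.
$$
\end{lemma}
\begin{proof}
The matrices $E_{cc}$ and $B_{cd}=(E_{cd}+E_{dc})/\sqrt2$, for $c<d$, form an orthonormal basis. The directions $E_{cc}$ contribute $\sum_c\partial_c^2u_j$ to the Laplacian.

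Fix $c<d$, put $K=E_{cd}-E_{dc}$, and let $A(\theta)=e^{\theta K}\diag(a)e^{-\theta K}$. Then
$$
A'(0)=-\sqrt2\,(a_c-a_d)B_{cd},\qquad A''(0)=-2(a_c-a_d)(E_{cc}-E_{dd}).
$$
Differentiating the identity $u(A(\theta))=e^{\theta K}u(A(0))e^{-\theta K}$ twice at $\theta=0$ gives
$$
2(a_c-a_d)^2\,\partial_{B_{cd}}^2u-2(a_c-a_d)(\partial_c-\partial_d)u=-2(u_c-u_d)(E_{cc}-E_{dd}).
$$
Solve for $\partial_{B_{cd}}^2u$ and sum over $c<d$.
\end{proof}

The weights $(a_c-a_j)^{-2}$ are positive, which is the cooperativity behind \'Sniady's theorem. They also decrease with distance. The next lemma uses both properties.

\begin{lemma}[Preservation of Order]\label{lem:max}
Let $u_1,\dots,u_p$ be bounded and continuous on $[0,1]\times\cC$, smooth for $t>0$, and satisfy
\begin{equation}\label{eqn:system}
2\,\partial_tu_j=\cL u_j+\sum_{c\ne j}\frac{u_c-u_j}{(a_c-a_j)^2}.
\end{equation}
If $u_1\ge\dots\ge u_p$ on $\cC$ at $t=0$, then the same holds for all $t\le1$.
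\end{lemma}
\begin{proof}
We keep away from the boundary of $\cC$ by using the barrier from the standard proof that Dyson Brownian motion has no collisions \cite[Section 4.3]{AGZ}. Let $\Phi(a)=-\sum_{c<d}\log(a_c-a_d)$. The identity
$$
\sum_c\Big(\sum_{d\ne c}\frac1{a_c-a_d}\Big)^2=\sum_{c\ne d}\frac1{(a_c-a_d)^2}
$$
shows that $\cL\Phi=0$. Also $\cL\sum_ca_c^2=p(p+1)$. So for a large constant $C$, the function
$$
\Psi(t,a)=\Phi(a)+\sum_ca_c^2+p^2t+C
$$
is nonnegative, has compact sublevel sets in $[0,1]\times\cC$, and satisfies $(2\partial_t-\cL)\Psi=p^2-p>0$.

Suppose the conclusion fails. Then for small $\epsilon>0$, the quantity $u_k-u_j-\epsilon\Psi$ attains a positive maximum over all pairs $j<k$ and all points of $[0,1]\times\cC$. Fix a maximizing pair and point, and put $D=u_k-u_j$. At this point $D>0$, so $t>0$. Moreover $\partial_t(D-\epsilon\Psi)\ge0$ and $\cL(D-\epsilon\Psi)\le0$ there. Hence
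\begin{equation}\label{eqn:positive}
(2\partial_t-\cL)D\ge\epsilon\,(2\partial_t-\cL)\Psi>0 .
\end{equation}

On the other hand, put $x_c=u_k-u_c$ and $y_c=u_c-u_j$, so that $x_c+y_c=D$. By \eqref{eqn:system},
\begin{equation}\label{eqn:negative}
(2\partial_t-\cL)D=-\frac{2D}{(a_j-a_k)^2}-\sum_{c\ne j,k}\left[\frac{x_c}{(a_c-a_k)^2}+\frac{y_c}{(a_c-a_j)^2}\right].
\end{equation}
The pair $(j,k)$ is maximizing. So for $c<k$ we have $x_c\le D$, that is, $y_c\ge0$. Likewise, for $c>j$ we have $x_c\ge0$. There are three cases.
\begin{itemize}
\item If $j<c<k$, both terms in the bracket are nonnegative.
\item If $c<j$, then $y_c\ge0$ and $|a_c-a_j|<|a_c-a_k|$, so the bracket is at least $D/(a_c-a_k)^2$.
\item If $c>k$, then $x_c\ge0$ and $|a_c-a_k|<|a_c-a_j|$, so the bracket is at least $D/(a_c-a_j)^2$.
\end{itemize}
Thus \eqref{eqn:negative} is negative, contradicting \eqref{eqn:positive}.
\end{proof}

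\begin{proof}[Proof of Theorem \ref{thm:frames}]
Fix $m$, and let $\chi\ge0$ be continuous with compact support in $\cC$. For a symmetric matrix $B$ with ordered eigenvalues $\lambda(B)$, let $\Pi_m(B)$ be the projection onto its top $m$ eigenvectors, and put
$$
F(B)=\chi(\lambda(B))\,\Pi_m(B),
$$
with $F(B)=0$ when $\lambda(B)\notin\cC$. This map is continuous, compactly supported and equivariant. Let $H$ be a random symmetric matrix with density proportional to $e^{-\tr H^2/2}$, and define
$$
u(t,A)=\E F(A+\sqrt t\,H).
$$
Then $u$ is bounded, continuous and equivariant. For $t>0$ it is smooth and satisfies $2\partial_tu=\Delta u$. By Lemma \ref{lem:radial}, its diagonal entries solve \eqref{eqn:system}. At $t=0$ they are $u_j=\chi(a)$ for $j\le m$ and $u_j=0$ for $j>m$. So Lemma \ref{lem:max} shows that $u_j(1,a)$ is nonincreasing in $j$ for every $a\in\cC$.

If $A=\diag(a)$ and $B=U\diag(\lambda)U^T$, then
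$$
\tr(B-A)^2=\sum_i\lambda_i^2+\sum_ja_j^2-2\sum_{j,i}a_j\lambda_iU_{ji}^2,
\qquad
\Pi_m(B)_{jj}=\sum_{i\le m}U_{ji}^2 .
$$
Hence (F3) gives
$$
u_j(1,a)=\int_{\cC}\chi(\lambda)\,w(a,\lambda)\sum_{i\le m}P_{ji}(a,\lambda)\,d\lambda,
$$
where the weight $w$ is positive, continuous and independent of $j$. Since $\chi$ is arbitrary and $P$ is continuous, $\sum_{i\le m}P_{ji}(a,\lambda)$ is nonincreasing in $j$ for all $a,\lambda\in\cC$. By continuity this remains true when there are ties.

The second assertion follows from the first, because the invariance of Haar measure under transposition gives $P_{ji}(a,\lambda)=P_{ij}(\lambda,a)$.
\end{proof}

\begin{remark}
Let $v_i$ be the $i$th unit eigenvector of $S\sim\W_p(n,\Sigma)$, for $i\le s$. Summation by parts and Theorem \ref{thm:frames} show that
$$
\E\big[v_i^T\Sigma v_i\,\big|\,\lambda\big]=\sum_j\tau_jP_{ji}
$$
is nonincreasing in $i$. So whatever eigenvalues are observed, the sample principal components are ordered correctly by the expected population variance that they explain.
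\end{remark}

\section{Optimality of the Results}\label{sec:opt}

The exponential factor in Theorem \ref{thm:main} is already needed for the two-sided $t$-test.

\begin{proposition}\label{prop:sharp}
For every $\kappa\in(0,1/2)$ there is a nontrivial monotone test, with $p=q=1$ and $n=2$, such that $\pi_\phi'(\omega)=e^{-\kappa\omega}\,\pi_\phi'(0)$ for all $\omega\ge0$.
\end{proposition}
\begin{proof}
Take $\Sigma=1$ and reject when $X^2/W>c$. Since $\mathbb P[W\ge x]=e^{-x/2}$ and $X\sim N(\sqrt\omega,1)$,
$$
1-\pi_\phi(\omega)=\E\,e^{-X^2/(2c)}=\sqrt{\frac c{1+c}}\,\exp\left(-\frac{\omega}{2(1+c)}\right).
$$
Choose $c>0$ so that $2(1+c)=1/\kappa$.
\end{proof}

Both comparisons use more than the invariance of the noise. Call a random square matrix \emph{bi-invariant} if its law is unchanged by orthogonal multiplication on either side.

\begin{proposition}
There is a bi-invariant $Z$ for which $\sigma_r(A+Z)$ is not stochastically increasing in $\sigma(A)$. There is also a bi-invariant $2\times2$ matrix $Z$ for which the eigenvalue ratio of $\Sigma^{1/2}ZZ^T\Sigma^{1/2}$ is not stochastically increasing in $\tau_1/\tau_2$.
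\end{proposition}
\begin{proof}
For the first claim, let $Z$ be Haar orthogonal. Then $\sigma_r(Z)=1$, while $\sigma_r(I+Z)<1$ with positive probability.

For the second, let $Z=U\diag(2,1)V^T$ with $U,V$ independent and Haar orthogonal. When $\Sigma=I$ the ratio is always $4$. When $\Sigma=\diag(4,1)$ and $U$ is close to a rotation by a right angle, the matrix is close to $4I$. So the ratio is less than $4$ with positive probability.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conc}

Both of our main theorems come from differentiating in a population parameter and then conditioning on the sample spectrum. What remains is an inequality for an integral over the orthogonal group, which no longer refers to the statistical model. This is why a comparison found for additive Gaussian noise can be transferred to Wishart matrices. It is also why the failure of total positivity in \cite{GT} is no obstacle: we only need the sign of the mean overlaps, and not an ordering of likelihood ratios.

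The convexity method of \cite{DAM} has one advantage that we do not match. It applies to errors whose density is any nonincreasing function of the Frobenius norm. We do not know whether Corollary \ref{cor:PO} holds in that generality. Our argument suggests asking whether, for all nonnegative vectors $x,y$ and every nondecreasing function $h$,
$$
\E\Big[U_{ji}V_{ji}\;h\Big(\sum_{c,d}x_cy_dU_{cd}V_{cd}\Big)\Big]\ge0 .
$$
Lemma \ref{lem:square} proves this only when $h$ is given by a power series with nonnegative coefficients.

It would also be interesting to find an algebraic proof of Theorem \ref{thm:frames}, in the spirit of Lemma \ref{lem:square}. Is there a termwise version of Theorem \ref{thm:ratio}, which would give an explicit lower bound on the slope of the power as \eqref{eqn:slope} does for MANOVA?

\end{document}
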